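\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}

\title{A complete solution to the directed Alspach problem\\ for large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alspach's problem asks for a decomposition of the complete graph into cycles of specified lengths. Its directed version asks for a decomposition of the complete symmetric digraph $K_n^*$ into directed cycles of specified lengths. In this paper, we solve the directed problem for all sufficiently large $n$. When no cycle has length two, the obvious necessary conditions are sufficient. In general, the lists of lengths that occur are exactly those that occur for the doubled complete graph, apart from one infinite family that is ruled out by a parity obstruction.
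\end{abstract}

\section{Introduction}

In 1981, Alspach~\cite{Alspach} asked the following:
\begin{quote}
If $n$ is odd and $m_1,\ldots,m_t$ are integers between $3$ and $n$ with sum $\binom n2$, can the edges of $K_n$ be partitioned into cycles of lengths $m_1,\ldots,m_t$?
\end{quote}
This question and the Oberwolfach problem are the two basic problems on decomposing complete graphs into cycles of arbitrary lengths. In the Oberwolfach problem, all $n$ guests are seated at the same round tables at every meal. In Alspach's problem, each sitting uses a single table, whose size may change from one sitting to the next.

Given a list $M=(m_1,\ldots,m_t)$, an \emph{$M$-decomposition} of a graph is a partition of its edges into cycles of lengths $m_1,\ldots,m_t$. For a digraph, we partition the arcs into directed cycles. Bryant and Horsley~\cite{BH} answered Alspach's question for large odd $n$, and Bryant, Horsley and Pettersson~\cite{BHP} settled it for all $n$. The result was later extended to complete multigraphs. We state the case of $2K_n$, in which each pair of vertices is joined by two edges.

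\begin{theorem}[\cite{BHMS}]\label{multi}
Let $m_1\geq\cdots\geq m_t$. There exists an $(m_1,\ldots,m_t)$-decomposition of $2K_n$ if and only if $2\leq m_i\leq n$ for all $i$, $\sum m_i=n(n-1)$, and $m_1+t-2\leq\binom n2$.
\end{theorem}

Both problems have directed versions, in which the host is the complete symmetric digraph $K_n^*$ and each guest must sit to the right of each other guest once. The directed Oberwolfach problem~\cite{BurSaj} has been solved for tables of equal length (see~\cite{Lacaze}) and for two tables~\cite{HL,KS}. Most recently, Burgess, Danziger and Lacaze-Masmonteil~\cite{BDL} solved it for tables of even lengths when $n\equiv2\pmod4$. For large orders, the undirected Oberwolfach problem was resolved in~\cite{GJKKO}, and Keevash and Staden~\cite{KeeSta} decomposed dense quasirandom graphs and digraphs into prescribed $2$-factors. These results need every piece to be spanning. They say nothing, for instance, about cycles whose lengths lie strictly between $n/2$ and $n$.

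In this paper, we consider the \emph{directed Alspach problem}: for which lists $M$ does $K_n^*$ have an $M$-decomposition? The case of equal lengths was settled by Alspach, Gavlas, \v{S}ajna and Verrall, extending Tillson's theorem~\cite{Tillson} on Hamilton cycles.

\begin{theorem}[\cite{AGSV}]\label{uniform}
Let $2\leq m\leq n$. There exists a decomposition of $K_n^*$ into directed $m$-cycles if and only if $m$ divides $n(n-1)$ and $(n,m)\notin\{(4,4),(6,3),(6,6)\}$.
\end{theorem}

Balister solved the relaxation in which cycles are replaced by closed trails.

\begin{theorem}[\cite{Balister}]
Let $m_1,\ldots,m_t\geq2$ have sum $n(n-1)$. There exists a decomposition of $K_n^*$ into directed closed trails of these lengths unless $n=6$ and every $m_i=3$.
\end{theorem}

To our knowledge, the problem for cycles has remained open even for large $n$. The edge-switching method behind the undirected results reverses segments of cycles, and so it does not respect directions. Our main result is the following theorem.

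\begin{theorem}\label{main}
There exists $n_0$ such that the following holds for all $n\geq n_0$. Let $m_1\geq\cdots\geq m_t$. There exists an $(m_1,\ldots,m_t)$-decomposition of $K_n^*$ if and only if:
\begin{enumerate}[label=\rm(\arabic*)]
\item $2\leq m_i\leq n$ for all $i$;
\item $m_1+\cdots+m_t=n(n-1)$;
\item $m_1+t-2\leq\binom n2$; and
\item if $m_1=n$ and exactly three entries exceed $2$, then $m_2+m_3\not\equiv n\pmod4$.
\end{enumerate}
\end{theorem}

Conditions (1)--(3) are those of Theorem~\ref{multi}, while (4) has no undirected counterpart. For large $n$, conditions (3) and (4) hold automatically when there are no $2$-cycles, which gives the direct analogue of Alspach's question.

\begin{corollary}
Let $n$ be sufficiently large, and let $3\leq m_1,\ldots,m_t\leq n$ have sum $n(n-1)$. There exists an $(m_1,\ldots,m_t)$-decomposition of $K_n^*$.
\end{corollary}

The paper is organized as follows. Section~\ref{S:prem} collects notation and tools. In Section~\ref{S:setup}, we prove that the four conditions are necessary and divide the proof of sufficiency into three cases. These cases, concerning short, intermediate and long cycles, are treated in Sections~\ref{S:short}, \ref{S:medium} and~\ref{S:long}, respectively.

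\section{Notation and preliminaries}\label{S:prem}

From now on, graphs are simple, and paths and cycles in digraphs are directed. We write $e(G)$ for the number of edges or arcs of $G$. For a graph $G$, the digraph $G^*$ has arcs $xy$ and $yx$ for each edge $\{x,y\}$ of $G$. For a digraph $D$, we let $\Delta(D)$ be its largest in- or out-degree. We call $D$ \emph{Eulerian} if each vertex has equal in- and out-degree, and \emph{$2$-regular} if it is a vertex-disjoint union of cycles. The difference and symmetric difference of edge or arc sets are denoted by $-$ and $\triangle$. We write $a=b\pm c$ for $|a-b|\leq c$. Constants in a hierarchy such as $1/n\ll\alpha\ll\beta$ are chosen from right to left, each sufficiently small in terms of those to its right.

\begin{definition}
The sum of a list $M$ is denoted $\Sigma M$, and the \emph{weight} of an entry $m$ is $m-2$. A list is \emph{balanced} if no weight exceeds the sum of the other weights. It is \emph{exceptional} if its entries greater than $2$ are exactly $n,b,c$, where $b+c\equiv n\pmod4$. It is \emph{admissible} if its entries lie in $[2,n]$, its sum is even, and it is balanced and not exceptional.
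\end{definition}

Conditions (1)--(4) say precisely that $M$ is admissible and $\Sigma M=n(n-1)$.

\begin{definition}
Let $V$ be an $n$-set, let $0<p\leq1$, and let $\mathcal X$ be a family of at most $n^2$ subsets of $V$. A graph $Q$ on $V$ is \emph{$p$-uniform} (with respect to $\mathcal X$) if:
\begin{enumerate}
\item any $k\leq\log n$ vertices have $p^k|X|\pm n^{2/3}$ common neighbours in each $X\in\mathcal X\cup\{V\}$;
\item for all $X,Y\subseteq V$, the digraph $Q^*$ has $p|X||Y|\pm n^{5/3}$ arcs from $X$ to $Y$.
\end{enumerate}
\end{definition}

For large $n$, the Chernoff bound shows that a binomial random graph has these properties with high probability. In particular, $K_n$ is $1$-uniform.

We use three decomposition theorems. The first is Theorem~1.3 of Ehard and Joos~\cite{EJ}, with vertex testers weighted by degree. It strengthens a result of~\cite{KKOT}.

\begin{theorem}[\cite{EJ}]\label{EJ}
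Let $1/n\ll\eps\ll\alpha$ and $d\geq\alpha$. Let $G$ be a graph of order $n$ in which every vertex has $(d\pm\eps)n$ neighbours and every two vertices have $(d^2\pm\eps)n$ common neighbours. Take at most $n/\alpha$ graphs, each of order at most $n$ and maximum degree at most $1/\alpha$, with a total of $e\leq(1-\alpha)e(G)$ edges. Then $G$ contains edge-disjoint copies of these graphs whose union has degree $2e/n\pm\alpha n$ at every vertex.
\end{theorem}

The second is a special case of Theorem~1.1 of Glock, K\"uhn, Lo and Osthus.

\begin{theorem}[\cite{GKLO}]\label{GKLO}
Let $F$ be a graph whose degrees have greatest common divisor $1$, and let $0<p\leq1$. There exist $c>0$, $h$ and $n_0$ with the following property. If $G$ has order $n\geq n_0$, any $k\leq h$ vertices of $G$ have $(1\pm c)p^kn$ common neighbours, and $e(F)$ divides $e(G)$, then $G$ decomposes into copies of $F$.
\end{theorem}

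A digraph of order $n$ is a \emph{robust $(\nu,\mu)$-outexpander} if, for every vertex set $X$ with $\mu n\leq|X|\leq(1-\mu)n$, at least $|X|+\nu n$ vertices have at least $\nu n$ in-neighbours in $X$. The third result is due to K\"uhn and Osthus.

\begin{theorem}[\cite{KO}]\label{KO}
Let $1/n\ll\nu\ll\mu\ll\rho$. A robust $(\nu,\mu)$-outexpander of order $n$ in which all in- and out-degrees equal some $r\geq\rho n$ decomposes into Hamilton cycles.
\end{theorem}

We also need two standard consequences of the blow-up lemma.

\begin{lemma}[\cite{KSS}]\label{blowup}
Let $1/m\ll\eps\ll d$.
\begin{enumerate}[label=\rm(\alph*)]
\item Let $G$ have order $m$ and minimum degree at least $dm$. Suppose that any disjoint sets $X,Y$ of size at least $\eps m$ are joined by at least $d|X||Y|$ edges. Then $G$ contains every graph of order at most $m$ and maximum degree at most $2$.
\item Let $G$ be bipartite, with parts of size $m$ and minimum degree at least $dm$. Suppose that the same edge condition holds for $X$ and $Y$ in different parts. Then any two vertices in different parts are the ends of a Hamilton path.
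\end{enumerate}
\end{lemma}

We close this section with two embedding lemmas.

\begin{lemma}\label{greedy}
Let $1/n\ll\delta\ll1$, and let $D$ be a digraph of order $n$ with all in- and out-degrees at least $(1-\delta)n$. Suppose that we require a sequence of paths, each with two prescribed distinct ends and a prescribed length in $[3,\delta n]$. Suppose that the lengths sum to at most $\delta n^2$ and that each vertex is an end at most $\delta n$ times. Then $D$ contains such paths that are arc-disjoint, with each vertex on at most $2\sqrt\delta n$ of them. The interior of each path can be made to avoid a set of at most $\delta n$ vertices, which may depend on the earlier paths.
\end{lemma}

\begin{proof}
Call a vertex full once it is internal to $\lceil\sqrt\delta n\rceil$ paths. At most $\sqrt\delta n$ vertices are ever full. Choose each internal vertex to be neither full, nor forbidden, nor already on the current path, and to have unused arcs from its predecessor and to the terminal. Fewer than $6\sqrt\delta n$ vertices are excluded at each step.
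\end{proof}

\begin{lemma}\label{degrees}
Let $1/n\ll\alpha\ll\beta,p$ and $1/n\ll\xi\ll p$, where $\beta\leq1/4$. Let $Q$ be a $p$-uniform graph on an $n$-set $V$, and let $G\subseteq Q$ satisfy $\Delta(Q-G)\leq\xi n$. Let $H_1,\ldots,H_R$ be $2$-regular digraphs with orders in $[n/4,(1-\beta)n]$, where $\sqrt n\leq R\leq\xi n$. Let $f:V\to\mathbb Z$ have sum $\sum_i|V(H_i)|$, and suppose that any two values of $f$ differ by at most $\alpha R$. Then $G^*$ contains arc-disjoint copies of $H_1,\ldots,H_R$ such that each vertex $v$ lies in exactly $f(v)$ of them.
\end{lemma}

\begin{proof}
Choose independent random sets $X_i\subseteq V$ with $|X_i|=|V(H_i)|$. With high probability:
\begin{itemize}
\item each vertex $v$ lies in $f(v)\pm2\alpha R$ of the sets;
\item for all $u\neq v$, at least $\beta R/3$ sets contain $u$ but not $v$;
\item each vertex has at least $0.9p|X_i|$ neighbours of $Q$ in each $X_i$.
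\end{itemize}
While some vertex $u$ lies in too many sets and some vertex $v$ in too few, replace $u$ by $v$ in a set that contains $u$ but not $v$ and has been altered fewer than $\sqrt\alpha n$ times. Each vertex takes part in at most $2\alpha R$ replacements. Hence at most $4\alpha R+2\sqrt\alpha R<\beta R/3$ of the original candidates are lost, and such a set always exists.

Now embed the underlying graph of each $H_i$ on $X_i$ in turn, using edges of $G$ not used before. At most $3\xi n$ edges of $Q$ are unavailable at each vertex, so Lemma~\ref{blowup}(a) applies with $d=p/2$.
\end{proof}

\section{Setup and approach}\label{S:setup}

It is convenient to allow hosts other than $K_n^*$.

\begin{definition}
A \emph{realization} of a list $M$ is a graph $H$ together with an $M$-decomposition of $H^*$. The cycles of the decomposition are called \emph{faces}. Isolated vertices are ignored.
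\end{definition}

Note that the degree of a vertex equals the number of faces through it. The next lemma gives the necessity in Theorem~\ref{main}, for every $n$. The balance condition is known from the undirected setting~\cite{BHMS}, and the parity argument is a form of Euler's formula for orientable surfaces.

\begin{lemma}\label{necessary}
If $M$ has a realization of order at most $n$, then $M$ is admissible.
\end{lemma}

\begin{proof}
Clearly the entries lie in $[2,n]$ and have even sum. After deleting the edges that carry faces of length $2$, we may assume that $m_1\geq\cdots\geq m_t\geq3$. Put $e=e(H)=\Sigma M/2$. Each edge now lies on two distinct faces. Form the dual multigraph, whose vertices are the faces and whose edges are the edges of $H$, and delete a face $C$ of length $m_1$.

For each resulting component, the edges joining it to $C$ form the symmetric difference of its faces. This is an even subgraph of $C$, so it is empty or all of $C$. Thus only one component is joined to $C$. The others have minimum degree at least $3$, and so have at least as many edges as vertices. Hence $e-m_1\geq t-2$, which says that $M$ is balanced.

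Now suppose that $t=3$ and $m_1=n$. Let $\varphi$ send each arc to the next arc of its face, and let $\iota$ reverse each arc. Then $\varphi\iota$ permutes the arcs leaving each vertex, and it has no fixed point. Since all degrees are at most $3$, it has exactly $n$ cycles. Comparing signs gives $(-1)^{2e-n}=(-1)^{2e-3}(-1)^e$. Therefore $e-n=(m_2+m_3-n)/2$ is odd.
\end{proof}

\begin{example}
If $4$ divides $n$, then $K_n^*$ has no $(n,n,n,2,\ldots,2)$-decomposition. For $n=4$, this is the first exception in Theorem~\ref{uniform}. The example is closely related to Kotzig's theorem~\cite{Kotzig} that a cubic bipartite graph with a perfect $1$-factorization has order $2\pmod4$.
\end{example}

Sufficiency follows from three propositions. In each of them, $M$ is an admissible list with $\Sigma M=n(n-1)$, and $n$ is sufficiently large in terms of the constants.

\begin{proposition}\label{short}
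Let $\eps>0$ and $L\geq3$. If the entries less than $L$ have sum at least $\eps n^2$, then there exists an $M$-decomposition of $K_n^*$.
\end{proposition}

\begin{proposition}\label{medium}
There exist $\eps,\eta>0$ and $L\geq3$ with the following property. If the entries less than $L$ have sum at most $\eps n^2$, and so do the entries greater than $\eta n$, then there exists an $M$-decomposition of $K_n^*$.
\end{proposition}

\begin{proposition}\label{long}
Let $\eps,\eta>0$. If the entries greater than $\eta n$ have sum at least $\eps n^2$, then there exists an $M$-decomposition of $K_n^*$.
\end{proposition}

Our first step is to assemble almost any list into realizations of bounded degree, so that undirected packing theorems apply to it. This gives Proposition~\ref{short}. For Proposition~\ref{medium}, we hold some vertices in fixed positions on many cycles and fill the gaps between them using Hall's theorem. Fixed vertices play a similar role in the recursion of Kadri and \v{S}ajna~\cite{KS}. For Proposition~\ref{long}, we first embed a small part of each cycle, so that the remaining parts have boundedly many vertex sets. We then split the remaining arcs exactly into regular expanders on these sets. The device of representing a path by an auxiliary arc is borrowed from~\cite{KO}.

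\section{Decompositions of symmetric subdigraphs}\label{S:short}

Throughout this section, $V$ is a set of $n$ vertices and $n$ is large. We begin with lists of three entries.

\begin{lemma}\label{three}
Let $a\geq b\geq c\geq3$ have even sum, let $z=(b+c-a)/2$, and let $k$ be odd with $1\leq k\leq z$. There exists a realization of $(a,b,c)$ of order $a+z-k$.
\end{lemma}

\begin{proof}
Take vertices $u_i,v_i$ for $i\in\mathbb Z_k$, and matchings $E_j=\{u_iv_{i+j}\mid i\in\mathbb Z_k\}$ for $j=0,1,2$. As $k$ is odd, any two of these matchings form a Hamilton cycle. For each $j$, form a face that traverses $E_j$ from $u$ to $v$ and the cyclically next matching from $v$ to $u$. Now subdivide edges so that the three matchings have total lengths $(a+b-c)/2$, $(a+c-b)/2$ and $z$. The faces then have lengths $a,b,c$, and the order is $a+z-k$. The graph is simple. This is clear for $k\geq3$, and for $k=1$ it holds because no face has length $2$.
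\end{proof}

In particular, $K_{3,3}$ realizes $(6,6,6)$. Next, we describe how to create new faces.

\begin{definition}
Let $xy$ be an arc of a face $C$, and let $w\geq1$. To add an \emph{ear} of weight $w$ to $C$, we add a path $x,p_1,\ldots,p_w,y$ with new internal vertices, reroute $C$ along it, and declare $(x,y,p_w,\ldots,p_1)$ to be a face. We call $x$ and $y$ the \emph{feet} of the ear.
\end{definition}

The new face has weight $w$, and the weight of $C$ increases by $w$. When adding several ears to one face, we put each ear on the first or the last arc of the preceding ear, alternately. Then no vertex is a foot of more than two ears, so the added edges form a graph of maximum degree at most $4$.

The new vertices may be identified with any distinct vertices outside $C$, provided that no added edge is already present. The following rooted form of the Sauer--Spencer argument~\cite{SS} allows us to arrange this.

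\begin{lemma}\label{place}
Let $H$ be a graph on $V$. Let $P$ be a graph of maximum degree at most $4$ whose vertices form an independent set $W\subseteq V$ and a set $N$ of new vertices. Let $Y\subseteq V\setminus W$ satisfy $|Y|\geq|N|$ and $|Y|>8\Delta(H)+5$. There exists an injection of $N$ into $Y$ under which no edge of $P$ becomes an edge of $H$.
\end{lemma}

\begin{proof}
Add isolated vertices so that $|N|=|Y|$, and choose a bijection with the fewest coinciding edges. Suppose that $x\in N$ lies on such an edge. Choose $x'\in N$ that is neither $x$ nor a $P$-neighbour of $x$, and such that neither vertex has its image $H$-adjacent to the image of a $P$-neighbour of the other. At most $8\Delta(H)+5$ choices are excluded. Swapping the images of $x$ and $x'$ reduces the number of coinciding edges, a contradiction.
\end{proof}

\begin{lemma}\label{four}
Let $n\geq m_1\geq\cdots\geq m_t\geq3$ have even sum, where $t\geq4$. Put $w_i=m_i-2$ and $s=w_4+\cdots+w_t$. If $h=w_2+w_3-w_1-s$ is positive, then $(m_1,\ldots,m_t)$ has a realization on $V$.
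\end{lemma}

\begin{proof}
Note that $h$ is even. We first realize $(h+3,h+3,h+3,3)$ on $h+3$ vertices, with faces $A,B,C,D$ in this order. We arrange that $C$ and $D$ share an edge, and that some vertex of degree $3$ is not on $D$. An edge shared by $A$ and $B$ is called an $AB$-edge, and similarly for other pairs.

For $h=2$, take the vertex set $\mathbb Z_3\cup\{u,v\}$, the triangle $(0,1,2)$, and the faces $(u,i,v,i+2,i+1)$ for $i\in\mathbb Z_3$. For $h=4$, start from $K_{3,3}$ with faces $A,B,C$. Subdivide an $AB$-edge by a new vertex, and use the same vertex for an ear of weight $1$ on an arc of $C$ disjoint from that edge.

To increase $h$ by $4$, take a vertex $p$ of degree $3$ not on $D$. Label its neighbours $p_i$, for $i\in\mathbb Z_3$, so that the faces pass through it as $p_i,p,p_{i+1}$. In a disjoint realization of $(6,6,6)$, take a vertex $q$ through which the faces pass as $q_{i+1},q,q_i$. Delete $p$ and $q$, and join each $p_i$ to $q_i$. Each of $A,B,C$ gains four vertices, and the stated properties persist.

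Now put $c=m_3-(s-1)$, so that $h+3=m_2+c-m_1$. Subdivide an $AC$-edge $m_1-m_2$ times, and subdivide $AB$-edges $m_1-c$ times in total. This realizes $(m_1,m_2,c,3)$ on $m_1$ vertices of $V$, with maximum degree at most $4$. Finally, subdivide a $CD$-edge $w_4-1$ times, and add ears of weights $w_5,\ldots,w_t$ to $C$. This gives the required lengths.

It remains to place the last $s-1$ new vertices among the $n-c\geq s-1$ vertices of $V$ outside $C$, none of which is on $D$. If $n-c\geq40$, we use Lemma~\ref{place}. Otherwise $h\geq n-90$, so there are many $AB$-edges. In this case, we make the $m_1-c<40$ subdivisions on pairwise disjoint $AB$-edges that avoid all feet and the ends of the chosen $CD$-edge. Then every placement works.
\end{proof}

\begin{lemma}\label{few}
Every admissible list with at most $n^{1/3}$ entries, all at least $3$, has a realization on $V$.
\end{lemma}

\begin{proof}
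We use induction on the number $t$ of entries, with notation as in Lemma~\ref{four}. For $t\leq2$, the list is empty or a pair $(m,m)$, which is realized by an $m$-cycle. For $t=3$, apply Lemma~\ref{three} with $k\in\{z-1,z\}$. The order exceeds $n$ only when $a=n$ and $z$ is even, which is the exceptional case. For $t\geq4$, Lemma~\ref{four} allows us to assume that
\begin{equation}\label{diff}
w_3\leq(w_1-w_2)+s.
\end{equation}

\noindent CASE 1: $w_1>w_2$. Replace the weights $w_1,w_2$ by the single weight $w_1-w_2$. The new list is balanced, by \eqref{diff} and the balance of the original list. It has no entry $n$, so it is admissible. Realize it by induction, and add an ear of weight $w_2$ to the face of weight $w_1-w_2$. There are $n-m_1+w_2\geq w_2$ vertices outside that face, and the maximum degree is at most $t$. Thus Lemma~\ref{place} applies if $w_2\geq10t$. If $w_2<10t$, then $w_1<10t^2$ by balance, and it applies again.

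\smallskip
\noindent CASE 2: $w_1=w_2$. By \eqref{diff}, the list $(m_3,\ldots,m_t)$ is balanced. If it is admissible, realize it, and use Lemma~\ref{place} to add an edge-disjoint $m_1$-cycle, taken in both directions.

Otherwise it is exceptional, so $t=5$ and $m_1=m_2=m_3=n$. By induction, $(n,m_4,m_5,6)$ has a realization $H$ on $V$. Take also a realization $H'$ of $(n,n,6)$ from Lemma~\ref{three} with $k=3$, subdividing all three edges of $E_0$ so that the hexagonal face has no chord. Identify the two hexagonal faces with opposite directions, and place the other vertices of $H'$ by Lemma~\ref{place}. The two long faces of $H'$ use exactly the arcs of the hexagonal face of $H$, together with arcs not in $H^*$. Discarding both hexagonal faces gives the required realization.
\end{proof}

\begin{lemma}\label{split}
Every admissible list can be partitioned into sublists that each have a realization of order at most $n$. One of these realizations has maximum degree at most $n^{1/3}$, and all the others have maximum degree at most $4$.
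\end{lemma}

\begin{proof}
Each entry $2$ is realized by an edge, so we may assume there are none. Remove pairs of equal entries until the remaining entries are distinct. Sort the odd entries and cut them into consecutive quadruples, and do the same with the even entries. In an unbalanced quadruple, the largest weight is more than three times the smallest, so there are $O(\log n)$ such quadruples. Call the pairs and the balanced quadruples \emph{groups}. By Lemma~\ref{few}, each group has a realization, necessarily of maximum degree at most $4$.

The entries in no group form a list $M_1$ with even sum and $O(\log n)$ entries. Add groups to $M_1$, one at a time, until we first obtain an admissible list $M_0$. It suffices to realize $M_0$ with maximum degree at most $n^{1/3}$. If at most two groups were added, Lemma~\ref{few} does so.

Otherwise, just before the last addition, the list had at least five entries and was therefore unbalanced. Its largest weight $w$ belongs to $M_1$, since groups are balanced. Let $b$ be the total weight of all added groups except the last two. If $b\leq n^{1/4}$, then Lemma~\ref{few} again applies to $M_0$.

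If $b>n^{1/4}$, delete those groups from $M_0$ and replace $w$ by $w-b$. The weight $w-b$ is at most the sum of the remaining weights, because $M_0$ is balanced. It also exceeds the other weights of $M_1$. Hence the new list is balanced. It has at least five entries, so it is admissible, and Lemma~\ref{few} realizes it with maximum degree $O(\log n)$. We restore the deleted entries as ears on the face of weight $w-b$. At least $b$ vertices lie outside this face, so Lemma~\ref{place} applies.
\end{proof}

We can now pack any admissible list, leaving a symmetric digraph that is close to a prescribed one.

\begin{lemma}\label{approx}
Let $1/n\ll\gamma$. Let $M$ be admissible with $\Sigma M=(1-p)n(n-1)$, where $p>\gamma$, and let $Q$ be a $(p-\gamma)$-uniform graph on $V$. There exists a graph $G$ on $V$ with $\Delta(G\triangle Q)\leq2\gamma n$ such that $(K_n-G)^*$ has an $M$-decomposition.
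\end{lemma}

\begin{proof}
Apply Lemma~\ref{split}, and place the first realization $H_0$ on $V$ arbitrarily. Whenever two of the other realizations have order at most $n/2$, replace them by their disjoint union. This leaves at most $2n+1$ graphs. Pack them into $K_n-Q-H_0$ by Theorem~\ref{EJ}, with $d=1-p+\gamma$ and $\alpha=\gamma/10$. Let $G$ consist of the edges of $K_n$ used neither by this packing nor by $H_0$. Then $Q-G\subseteq H_0$, and every degree of $G$ is $pn\pm3\alpha n$. The bound on $G\triangle Q$ follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{short}]
For some $\ell<L$, the entries equal to $\ell$ have sum at least $\eps n^2/L$. If $\ell=2$, apply Lemma~\ref{approx} to the list of entries greater than $2$. The remaining digraph $G^*$ is a union of $2$-cycles.

Suppose that $\ell\geq3$. Replace two opposite edges of $K_4$ by paths of length $\ell-2$, and let $F$ be the disjoint union of the resulting graph and an $\ell$-cycle. Orienting the faces of the tetrahedron consistently shows that $F^*$ decomposes into six $\ell$-cycles. Moreover, $F$ has $3\ell$ edges and has vertices of degrees $2$ and $3$.

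Put $p_0=\eps/(2L)$ and $j=\lfloor p_0n(n-1)/(6\ell)\rfloor$. Delete $6j$ entries $\ell$ from $M$. At least half of the entries $\ell$ remain, so the list is still admissible. Lemma~\ref{approx}, with $\gamma\ll p_0$, leaves a graph $G$ with $3\ell j$ edges that satisfies the hypotheses of Theorem~\ref{GKLO} for $F$ and $p_0$. Thus $G$ decomposes into $j$ copies of $F$, and $G^*$ into $6j$ cycles of length $\ell$.
\end{proof}

\section{Decompositions into cycles of intermediate lengths}\label{S:medium}

We will split most of $K_n^*$ into three digraphs of the following kind.

\begin{lemma}\label{slots}
Let $1/s\ll\delta\ll1$, and let $S$ and $T$ be disjoint $s$-sets. Let $D$ be an Eulerian digraph on $T$ with all out-degrees at least $(1-\delta)s$. Let $M$ have entries in $[2,\delta s]$ and sum $2s^2+e(D)$, and suppose that its entries less than $1/\delta$ have sum at most $\delta s^2$. There exists an $M$-decomposition of $D\cup K_{S,T}^*$.
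\end{lemma}

\begin{proof}
Set aside a sublist $M_0$ that contains all entries less than $1/\delta$ and satisfies $\delta^{1/4}s^2\leq\Sigma M_0\leq2\delta^{1/4}s^2$. Choose it so that the number of other entries is a multiple of $s$. Sort the other entries and cut them into classes $M_1,\ldots,M_k$ of $s$ consecutive entries. Let $\ell_j$ be the least entry of $M_j$. Then $k\leq3\delta s$, and
\[
\sum_{j=1}^k\sum_{m\in M_j}(m-\ell_j)\leq\delta s^2,\qquad 2.9s\leq\sum_{j=1}^k\ell_j\leq3s.
\]
We can therefore choose integers $c_j$ with $\lfloor\ell_j/3\rfloor\leq c_j\leq(\ell_j-3)/2$ and $\sum c_j=s$. Put $e_j=\ell_j-3-2c_j$, so that $0\leq e_j\leq c_j-1$, and put $e=\sum e_j$.

Identify $T$ with $\mathbb Z_s$, and index each class by $\mathbb Z_s$. For the $i$th entry $m$ of $M_j$, we take a path $P_{j,i}$ in $D$ from $i$ to $i+1$ of length $m-\ell_j+3$. By Lemma~\ref{greedy}, applied with $10\delta$, these paths can be chosen arc-disjoint, with each vertex on at most $7\sqrt\delta s$ of them. Deleting their arcs from $D$ leaves an Eulerian digraph $D'$ with $e(D')=\Sigma M_0+es$.

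Group the entries of $M_0$ into $2$-regular digraphs with orders in $[s/4,3s/4]$. Their number lies between $\delta^{1/4}s$ and $8\delta^{1/4}s$. Apply Lemma~\ref{degrees} with $Q=K_s$, $\alpha=\xi=8\delta^{1/4}$ and $f(v)=d^+_{D'}(v)-e$, taking $G$ to consist of the pairs joined by both arcs in $D'$. After the resulting cycles are deleted, every in- and out-degree equals $e$. By K\"onig's theorem, the remaining arcs split into the arc sets $\{x\pi(x)\mid x\in T\}$ of $e$ permutations $\pi$ of $T$. Give $e_j$ of these permutations and $c_j$ vertices of $S$ to the class $M_j$.

Fix $j$, write $c=c_j$, and let $u_0,\ldots,u_{c-1}$ be the vertices given to $M_j$. Pad its permutations with copies of the identity to obtain $\pi_1,\ldots,\pi_{c-1}$. For $h=1,\ldots,c-1$ in turn, we choose a bijection $x_h:\mathbb Z_s\to T$. Let $P_i^h$ be the arc from $x_h(i)$ to $\pi_h(x_h(i))$, or the single vertex $x_h(i)$ if $\pi_h$ is the identity. We require $P_i^h$ to be disjoint from $P_{j,i},P_i^1,\ldots,P_i^{h-1}$.

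Each index $i$ has used at most $\delta s$ vertices, and each vertex has been used by at most $7\sqrt\delta s+2c$ indices. Hence the bipartite graph of permitted pairs $(i,x_h(i))$ has minimum degree at least $s/2$, and Hall's theorem gives $x_h$.

For the $i$th entry $m$ of $M_j$, take the cycle
\[
(u_0,P_{j,i},u_1,P_i^1,u_2,\ldots,u_{c-1},P_i^{c-1}).
\]
Its length is $2c+e_j+(m-\ell_j+3)=m$. As $i$ varies, the successor of $u_h$ runs through $T$, and so does its predecessor. Thus these cycles use each arc between $T$ and the vertices $u_h$ exactly once. They also use each arc of the permutations given to $M_j$ exactly once.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{medium}]
Let $1/n\ll\eps\ll\eta\ll\delta\ll1$ and $L=\lceil1/\delta\rceil$. Call an entry \emph{long} if it exceeds $\eta n$, and \emph{intermediate} if it lies in $[L,\eta n]$. There are at most $\eps n/\eta$ long entries and at least $n/(2\eta)$ intermediate ones. Partition the vertices into sets $V_1,V_2,V_3$ of size $s$ and a set $Z=\{z_1,\ldots,z_q\}$, where $3\leq q\leq5$.

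We first cover the arcs that meet $Z$. A \emph{segment} is a path inside some $V_i$ with at least four vertices. We use four kinds of cycles:
\begin{enumerate}[label=(\Roman*)]
\item $(z_1,S_1,z_2,S_2,\ldots,z_q,S_q)$, with segments $S_1\subseteq V_1$, $S_2\subseteq V_2$ and $S_3,\ldots,S_q\subseteq V_3$, where $S_j$ has four vertices for $j\geq4$;
\item the reverse of a cycle of kind (I);
\item $(z,z',S)$, with $z,z'\in Z$ and a segment $S\subseteq V_1$;
\item $(z,S)$, with $z\in Z$ and any segment $S$.
\end{enumerate}
Assign all long entries, and the eight or nine largest intermediate entries, to kinds (I) and (II) in equal numbers. Assign an intermediate entry to one cycle of kind (III) for each arc $zz'$ inside $Z$. For each $z$ and $i$, these cycles need equally many arcs from $z$ to $V_i$ as from $V_i$ to $z$. Assign intermediate entries to cycles of kind (IV) to bring both numbers up to $s$. At most $5n+30$ intermediate entries have been assigned.

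Next, we choose the ends of the segments so that every arc between $Z$ and $V_1\cup V_2\cup V_3$ is used once, and the ends within each cycle are distinct. For the few cycles of kinds (I)--(III), this is done greedily. For kind (IV), we pair the remaining out-neighbours of $z$ in $V_i$ with its remaining in-neighbours, pairing no vertex with itself.

We now fix the lengths of the segments. For a long entry, divide the vertices outside $Z$ as equally as possible among the three parts. For the other cycles of kinds (I) and (II), provisionally give four vertices to each of $S_1$ and $S_2$. Let $E_i$ be $2s^2+s(s-1)$ minus the total length of the segments in $V_i$. The unassigned entries have sum $E_1+E_2+E_3$. Let $m^*\geq L$ be the largest of them.

Greedily choose disjoint sublists $M_1,M_2$ of unassigned entries with $E_i-m^*<\Sigma M_i\leq E_i$, and let $M_3$ be the rest. The segments $S_3$ of the eight or nine provisional cycles can spare at least $8(m^*-25)\geq2m^*$ vertices in total. By moving vertices from them to $S_1$ and $S_2$, we arrange that $\Sigma M_i=E_i$ for $i=1,2$, and hence also for $i=3$.

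We embed the long cycles first, one at a time. Their four-vertex segments are chosen greedily. Each other segment has at least $\eta n/4$ vertices, and we choose for it any available set of the right size that contains its ends. At most $2\eps n/\eta$ pairs at each vertex have been used, so Ore's theorem on Hamilton-connected graphs gives the segment. The remaining segments are then found by Lemma~\ref{greedy}, applied in each part with parameter $100\eta$.

Let $D_i$ consist of the unused arcs inside $V_i$. Its out-degrees are at least $(1-\delta)s$. It is Eulerian, since each vertex of $V_i$ has used all $q$ arcs to $Z$, all $q$ arcs from $Z$, and no arcs to or from the other parts. Also, $\Sigma M_i=2s^2+e(D_i)$. We finish by applying Lemma~\ref{slots} to $M_i$ with $T=V_i$ and $S=V_{i+1}$, for each $i$ modulo $3$.
\end{proof}

\section{Decompositions with many long cycles}\label{S:long}

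Throughout this section,
\[
1/n\ll\gamma\ll\rho\ll1/K\ll\eps,\eta,
\]
and the constants implied by $O(\cdot)$ depend only on $K$. Let $V=\{1,\ldots,n\}$. Its residue classes $V_1,\ldots,V_K$ modulo $K$ are called \emph{blocks}. We fix a \emph{root} $z_c$ in each block $V_c$.

\begin{definition}
A \emph{type} of \emph{rank} $\kappa$, where $4\leq\kappa\leq K-2$, is a tuple $\tau=(I,c,a,b)$. Here $I$ is a $\kappa$-subset of $\{1,\ldots,K\}$, $c\in I$, and $a,b$ are distinct indices outside $I$. We put $U_\tau=\bigcup_{i\in I}V_i$ and $U_\tau^-=U_\tau\setminus\{z_c\}$. Let $J_\kappa$ be the number of types of rank $\kappa$, and let $J=\sum J_\kappa$.
\end{definition}

\begin{definition}\label{plan}
A \emph{plan} is a multiset $\cW$ of subsets of $V$, each of size greater than $\eta n$ and each assigned a type, such that:
\begin{enumerate}[label=(P\arabic*)]
\item all types of rank $\kappa$ are assigned to the same number $r_\kappa$ of sets, where $r_\kappa=0$ or $r_\kappa\geq\rho n$;
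\item a set of type $\tau=(I,c,a,b)$ has the form $W=U_\tau\cup A_W\cup B_W$, where $A_W\subseteq V_a$ and $B_W\subseteq V_b$ have sizes at least $n/(5K)$ that differ by at most $2$;
\item there are numbers $\lambda_\kappa$ such that, for each type $(I,c,a,b)$ of rank $\kappa$, each vertex of $V_a\cup V_b$ lies in $\lambda_\kappa\pm\sqrt n$ sets of that type.
\end{enumerate}
\end{definition}

\begin{lemma}\label{exact}
Let $\cW$ be a plan, and let $p\geq\eps/5$. Let $Q$ be $p$-uniform with respect to the blocks and the sets $A_W,B_W$. Let $G$ be an Eulerian digraph on $V$ with $\Delta(G\triangle Q^*)\leq\gamma n$, and suppose that each vertex $v$ lies in exactly $d_G^+(v)$ sets of $\cW$. Then $G$ decomposes into cycles whose vertex sets are the members of $\cW$.
\end{lemma}

\begin{proof}
Note that $N=|\cW|\leq n/\eta$. We consider only types that occur in $\cW$, and write $r_\tau$ for the number of sets of type $\tau$. Put $\theta=6/(\eta K)$, so that $\theta\ll p$.

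\smallskip
\noindent STEP 1: Tails. For each $W$ of type $\tau=(I,c,a,b)$, we find a path in $G$, called its \emph{tail}. It starts at $z_c$, enters $A_W$, has interior $A_W\cup B_W$, and ends at a vertex $y_W\in U_\tau^-$. The tails will be arc-disjoint, and sets of the same type will have distinct ends $y_W$. Call the first five and the last two vertices after $z_c$ \emph{special}. Between the special vertices, the tail will alternate between $A_W$ and $B_W$. Each vertex will be special for at most $\sqrt n$ tails.

By (P1), exactly $N/(K(K-1))$ sets have a given pair $(a,b)$, and the same number have a given pair $(c,a)$. Consequently, as long as these rules are followed,
\begin{equation}\label{load}
\text{the tails use at most $\theta n/K$ arcs between any vertex and any block.}
\end{equation}
We construct the tails one at a time, in the graph of those edges of $Q$ whose two arcs are both in $G$ and unused. By \eqref{load}, every vertex has at least $0.9p|X|$ neighbours in $X$ in this graph, whenever $X$ is a block, $A_W$ or $B_W$.

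Greedily choose a path $z_c,x_1,\ldots,x_k$ with $k\leq5$, $x_i\in A_W\cup B_W$ and $x_1,x_k\in A_W$, such that deleting $x_1,\ldots,x_{k-1}$ from $A_W$ and $B_W$ leaves sets of equal size. Choose also the last arc $y'y_W$, with $y'\in B_W$. In these choices we avoid the $O(\sqrt n)$ vertices that are already special $\lfloor\sqrt n\rfloor$ times. For $y_W$, we also avoid the fewer than $r_\tau\leq N/K^2$ earlier ends of type $\tau$. The same greedy choice can be continued until the first five vertices are fixed, alternating from $x_k$ onwards and adding vertices in pairs. Lemma~\ref{blowup}(b) then completes the tail by an alternating path to $y'$.

Let $G'$ consist of the arcs of $G$ in no tail. By (P1), (P3) and the form of the tails, for each vertex $v$,
\begin{equation}\label{equal}
\text{$v$ has the same out-degree in $G'$ to all blocks other than its own, up to $O(\gamma n)$.}
\end{equation}
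The same holds for in-degrees.

\smallskip
\noindent STEP 2: An approximate colouring. We aim to colour the arcs of $G'$ by types. The \emph{out-demand} of $v$ in colour $\tau$ is $r_\tau$ if $v\in U_\tau^-$, and $0$ otherwise. The \emph{in-demand} is $0$ if $v\notin U_\tau$, is $r_\tau-1$ if $v=y_W$ for some $W$ of type $\tau$, and is $r_\tau$ otherwise. By hypothesis, the out-demands of $v$ sum to $d_{G'}^+(v)$ and its in-demands sum to $d_{G'}^-(v)$.

Call $\tau$ \emph{allowed} on an arc $xy$ if $x\in U_\tau^-$ and $y\in U_\tau$. Colour each arc $xy$ independently as follows. Choose a rank $\kappa$ with probability proportional to the total out-demand of $x$ in types of rank $\kappa$. Then choose an allowed type of rank $\kappa$ uniformly at random. Every allowed type has probability at least $\rho^2$.

Fix $x$ and $\kappa$. The probability that $xy$ receives a given allowed type of rank $\kappa$ depends only on whether $y$ lies in the block of $x$. Each type of rank $\kappa$ with $x\in U_\tau^-$ contains that block and $\kappa-1$ others. By \eqref{equal}, these types therefore have the same expected out-degree at $x$, up to $O(\gamma n)$. Their expected out-degrees sum to their total out-demand, so each is $r_\kappa\pm O(\gamma n)$. The same argument applies to in-degrees, because all vertices other than the $K$ roots choose ranks with the same probabilities.

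By \eqref{load}, any two vertices have at least $p^2n/(2K)$ common out-neighbours in each block of $G'$, and likewise for in-neighbours. The Chernoff bound now gives a colouring with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every in- and out-degree in every colour is within $O(\gamma n)$ of its demand.
\item For distinct $v,v'\in U_\tau^-\cap U_{\tau'}^-$, there are at least $\rho^5n$ vertices $w\in U_\tau\cap U_{\tau'}$ such that $vw$ has colour $\tau$ and $v'w$ has colour $\tau'$. The analogue holds for arcs $wv,wv'$, with $v,v'\in U_\tau\cap U_{\tau'}$ and $w$ not a root.
\item For all $X,Y\subseteq U_\tau$, at least $\rho^2e_{G'}(X,Y)-n^{5/3}$ arcs from $X$ to $Y$ have colour $\tau$, where $e_{G'}(X,Y)$ counts the arcs of $G'$ from $X$ to $Y$.
\end{enumerate}

\noindent STEP 3: Meeting the demands exactly. We first give each colour the correct number of arcs. For any two types, there is a third that shares a block with each. Thus one unit of surplus can be moved between any two colours by recolouring at most two arcs, each inside a block and not starting at a root. We need $O(\gamma n^2)$ such recolourings. By (c), they can be chosen greedily so that each vertex meets $O(\sqrt\gamma n)$ recoloured arcs.

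Next, we correct the out-degrees. For $v,v',\tau,\tau',w$ as in (b), a \emph{switch} exchanges the colours of $vw$ and $v'w$. It moves one unit of out-degree from $\tau$ to $\tau'$ at $v$, and one from $\tau'$ to $\tau$ at $v'$. It changes no other degree.

The errors in out-degree now sum to zero at each vertex and in each colour. They therefore split into cyclic sequences $v_1,\tau_1,\ldots,v_k,\tau_k$ with $k\leq J$, in which $v_i$ has a unit of surplus in $\tau_i$ and a unit of deficit in $\tau_{i-1}$. Each vertex lies in $O(\sqrt\gamma n)$ of these sequences.

If $k=2$, one switch removes the error. If $k\geq3$, choose a type $\sigma$ with $v_1,v_2,v_3\in U_\sigma^-$, which exists because ranks are at least $4$. Switch $\tau_1$ and $\sigma$ at $v_1,v_2$, and then switch $\tau_2$ and $\sigma$ at $v_2,v_3$, omitting a switch if its two colours coincide. This leaves the shorter sequence $v_1,\sigma,v_3,\tau_3,\ldots,v_k,\tau_k$. Hence each sequence is removed by at most $2J$ switches. The in-degrees are corrected in the same way.

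There are $O(\sqrt\gamma n^2)$ switches in all, and each vertex acts as $v$ or $v'$ in $O(\sqrt\gamma n)$ of them. We always choose a vertex $w$ that has acted as $w$ fewer than $\gamma^{1/4}n$ times, which excludes $O(\gamma^{1/4}n)$ vertices. Then each vertex meets $O(\gamma^{1/4}n)$ recoloured arcs, so (b) always supplies the next switch.

\smallskip
\noindent STEP 4: Hamilton decompositions. Fix $\tau=(I,c,a,b)$, and put $u=|U_\tau|$. Let $D_\tau$ consist of the arcs of colour $\tau$, together with an auxiliary arc $z_cy_W$ for each $W$ of type $\tau$. All in- and out-degrees of $D_\tau$ on $U_\tau$ equal $r_\tau\geq\rho n$.

Choose $\gamma\ll\nu\ll\mu\ll\rho$, and suppose that a set $X$ shows that $D_\tau$ is not a robust $(\nu,\mu)$-outexpander. Let $Y$ be the set of vertices of $U_\tau$ with fewer than $\nu u$ in-neighbours in $X$. Then $|X|+|Y|>(1-\nu)u$. Hence both sets have size at least $\mu u/2$, and one has size at least $u/3$. By \eqref{load},
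\[
e_{G'}(X,Y)\geq p|X||Y|-2\theta u\min(|X|,|Y|)-2\gamma n^2\geq p\mu u^2/10.
\]
Only $O(\sqrt\gamma n^2)$ arcs were recoloured, so (c) gives more than $\nu u^2$ arcs of $D_\tau$ from $X$ to $Y$. This contradicts the definition of $Y$.

By Theorem~\ref{KO}, $D_\tau$ decomposes into Hamilton cycles. The arcs leaving $z_c$ are precisely the auxiliary arcs, so each Hamilton cycle contains exactly one arc $z_cy_W$. Replacing this arc by the tail of $W$ gives a cycle with vertex set $W$.
\end{proof}

We next explain how to obtain a plan from a list. The \emph{rank} of an entry $m>\eta n$ is $\min(K-2,\lfloor mK/n-1/2\rfloor)$. Suppose that a list $M'$ of such entries has $r_\kappa J_\kappa$ entries of each rank $\kappa$, where the $r_\kappa$ satisfy (P1). Sort the entries of rank $\kappa$, and deal them to the types of rank $\kappa$ in rotation.

For an entry $m$ of type $\tau=(I,c,a,b)$, let $\delta=|U_\tau\cup V_a\cup V_b|-m$. By the choice of rank, $0\leq\delta\leq3n/(2K)+K$. Form a set $W$ of size $m$ from $U_\tau\cup V_a\cup V_b$ by omitting $\lceil\delta/2\rceil$ vertices of $V_a$ and $\lfloor\delta/2\rfloor$ vertices of $V_b$. We process the entries type by type. In each block, we start at the least vertex and always omit the next vertices in increasing cyclic order.

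Property (P2) is immediate. For types of the same rank, the total numbers of omissions from $V_a$, and from $V_b$, all agree up to $O(n)$. The omissions of one type are consecutive in each block, so (P3) holds with error $O(1)$. We call the result the \emph{standard plan} for $M'$. Any two vertices lie in the same number of its sets, up to $O(1)$.

\begin{proof}[Proof of Proposition~\ref{long}]
Choose $1/n\ll\alpha\ll\xi\ll\beta\ll\gamma$. Call an entry \emph{slack} if it is at most $(1-\beta)n$.

\smallskip
\noindent CASE 1: The slack entries have sum at least $\xi n^2$. Use slack entries to form $R=\lceil\xi n/2\rceil$ digraphs $H_1,\ldots,H_R$ that are $2$-regular with orders in $[n/4,(1-\beta)n]$. Suppose that $N_\kappa$ of the remaining entries exceed $\eta n$ and have rank $\kappa$. Put $r_\kappa=\lfloor N_\kappa/(2J_\kappa)\rfloor$ if this is at least $\rho n$, and $r_\kappa=0$ otherwise. Let $M'$ consist of the $r_\kappa J_\kappa$ largest of these entries of each rank. Then $\Sigma M'\geq\eps n^2/4$. Let $\cW$ be the standard plan for $M'$.

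Let $M''$ consist of all other entries, setting aside one odd entry $m_0$ if this is needed to make $\Sigma M''$ even. At least $\eps n/4-1$ entries of $M''$ exceed $\eta n$, so $M''$ is admissible. Write $\Sigma M''=(1-p)n(n-1)$, so that $p\geq\eps/4$. Let $Q$ be $(p-\alpha)$-uniform with respect to the blocks and the sets $A_W,B_W$.

Pack $M''$ by Lemma~\ref{approx}. If $m_0$ was set aside, embed a cycle of that length in the remaining arcs by Lemma~\ref{blowup}(a). This leaves an Eulerian digraph $G_1$ with $\Delta(G_1\triangle Q^*)\leq2\alpha n+1$. Put
\[
f(v)=d_{G_1}^+(v)-|\{W\in\cW\mid v\in W\}|.
\]
The values of $f$ sum to $\sum|V(H_i)|$, and any two differ by at most $5\alpha n\leq\sqrt\alpha R$. By Lemma~\ref{degrees}, we can embed $H_1,\ldots,H_R$ in $G_1$ so that each vertex $v$ is covered $f(v)$ times. Lemma~\ref{exact} decomposes what remains.

\smallskip
\noindent CASE 2: The slack entries have sum less than $\xi n^2$. Group them into at most $4\xi n+1$ digraphs that are $2$-regular, all but the first having order in $[n/4,n]$. Give these digraphs consecutive cyclic intervals of $V$ as their vertex sets, starting at $1$. Embed them in $K_n^*$ in turn, the first arbitrarily and the others by Lemma~\ref{blowup}(a). Let $G_1$ be the remaining digraph.

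There are $N$ other entries, where $n/2\leq N\leq2n$, and all have rank $K-2$. Call $n-m<\beta n$ the \emph{deficiency} of such an entry $m$, and let $D$ be the total deficiency. Each vertex $v$ must be missed by exactly $g(v)=N-d_{G_1}^+(v)$ of these $N$ cycles. The values of $g$ sum to $D$. By the choice of intervals, $g$ equals $g_0+1$ on an initial segment of $V$ and $g_0$ elsewhere, where $g_0=\lfloor D/n\rfloor$. Hence $g_j=\sum_{v\in V_j}g(v)$ satisfies
\[
g_j=D/K\pm(g_0+1).
\]
Moreover, the first $g_j$ steps of the cyclic order on $V_j$ visit each $v\in V_j$ exactly $g(v)$ times.

Set aside between $5JK$ and $6JK$ entries of largest deficiency, so that the number of remaining entries is a multiple of $J_{K-2}$. Their total deficiency $D_*$ is less than $n/(2K)$. Let $\cW$ be the standard plan for the remaining entries, and let $\delta^*$ be the largest deficiency among them. Then $D_*\geq5JK\delta^*$ and $g_0\leq2\delta^*$.

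Let $d_j$ be the number of omissions that $\cW$ makes from $V_j$. Since the entries were dealt in rotation, $d_j=(D-D_*)/K\pm2J\delta^*$. If $\delta^*\geq1$, then
\[
g_j-d_j\geq D_*/K-(2J+3)\delta^*\geq0.
\]
If $\delta^*=0$, then $d_j=0\leq g_j$. In either case, $\sum_j(g_j-d_j)=D_*$ is smaller than the size of a block. Thus the next $g_j-d_j$ vertices of $V_j$, taken over all $j$, form a set $X$ of size $D_*$. The plan omits $v$ exactly $g(v)-1$ times if $v\in X$, and exactly $g(v)$ times otherwise.

Partition $X$ into sets whose sizes are the deficiencies of the entries set aside. Embed the corresponding cycles in $G_1$ on the complements of these sets, using Lemma~\ref{blowup}(a). In the remaining digraph, the out-degree of each vertex equals the number of sets of $\cW$ that contain it. Lemma~\ref{exact}, with $Q=K_n$, completes the decomposition.
\end{proof}

All the ingredients for our main theorem are now in place.

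\medskip
\noindent\textbf{Theorem~\ref{main}.} \emph{For all sufficiently large $n$, there exists an $M$-decomposition of $K_n^*$ if and only if $M$ is admissible and $\Sigma M=n(n-1)$.}

\begin{proof}
Necessity is Lemma~\ref{necessary}. For sufficiency, take $\eps$, $\eta$ and $L$ from Proposition~\ref{medium}. If the entries less than $L$ have sum at least $\eps n^2$, apply Proposition~\ref{short}. If the entries greater than $\eta n$ have sum at least $\eps n^2$, apply Proposition~\ref{long}. Otherwise, apply Proposition~\ref{medium}.
\end{proof}

Theorem~\ref{main} leaves only finitely many orders of the directed Alspach problem open, but our proof gives no explicit value of $n_0$. Some lower bound is needed, since the two exceptions with $n=6$ in Theorem~\ref{uniform} satisfy (1)--(4). It remains to decide whether these conditions are sufficient for every $n\geq7$. Our decompositions need not be resolvable, and we make no claim about the open cases of the directed Oberwolfach problem.

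\end{document}
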